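\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dyes}{\mathcal{D}^+}
\newcommand{\Dno}{\mathcal{D}^-}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Lower Bound for Testing Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Palit, Pallavoor, Raskhodnikova, and Varma recently showed that, for small enough $\eps$, an $\eps$-tester for connectedness of graphs of average degree $d$ needs $\Omega(\frac1\eps\log\frac1{\eps d})$ queries to the adjacency lists. We give a short, self-contained proof of their theorem. It rests on two properties of a uniformly random permutation of $M$ elements: it has $\Omega(\log M)$ cycles, and it takes $\Omega(M)$ queries to distinguish it from a random permutation with one cycle. Our proof gives the bound $\Omega(\frac1\eps\log\frac1{\eps d^2})$ for all $d\ge2$ and $\eps\le\frac1{8d^2}$, even for regular graphs. This implies their bound for all $\eps\le\frac1{4d^3}$.
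\end{abstract}

\section{Introduction}\label{sec:intro}

Connectedness has been a basic example in graph property testing since the work of Goldreich and Ron~\cite{GR02}. A graph that is far from connected has many small components, so a tester can search for one from a random vertex. The tester does not know how small the components are, and trying every scale costs it a logarithmic factor. Palit, Pallavoor, Raskhodnikova, and Varma~\cite{PPRV26} proved that this factor is unavoidable. The goal of this paper is a simpler proof of their result.

\paragraph{The model.}
The input is an undirected graph with $n$ vertices and $m$ edges, stored as adjacency lists. The algorithm is told $n$ and the average degree $d=2m/n$. With one query, it can learn the degree of a vertex (a \emph{degree query}) or one entry of an adjacency list (a \emph{neighbor query}). Distance to connectedness is measured as a fraction of $m$.

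\paragraph{State of the art.}
Levi, Pallavoor, Raskhodnikova, and Varma~\cite{LPRV22} test connectedness with $O\big(\min\big\{\frac1{(\eps d)^2},\frac1\eps\log\frac1{\eps d}\big\}\big)$ queries. The main theorem of Palit et al.~\cite[Theorem~3.1]{PPRV26} is the matching lower bound $\Omega(\frac1\eps\log\frac1{\eps d})$. It is stated for $d\ge2$, $\eps\le\frac1{4d^3}$, and $n\ge1/\eps^4$. Their abstract and the last step of their proof use the stronger assumption $\eps\le\frac1{4d^5}$.

\subsection{Our results}

We prove that testing connectedness requires $\Omega(\frac1\eps\log\frac1{\eps d^2})$ queries whenever $d\ge2$, $\eps\le\frac1{8d^2}$, and $n\ge1/\eps^2$ (Theorem~\ref{thm:main}). The tester may be adaptive and have two-sided error. This gives the theorem of Palit et al.\ in its entire stated range. We do not revisit their results on $k$-edge-connectedness.

\subsection{Prior work}

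The closest work is~\cite{PPRV26}. Earlier, Levi et al.~\cite{LPRV22} reported a lower bound of $\Omega(\frac1\eps\log\frac1\eps)$ for graphs of degree~$2$. The hard instances of~\cite{PPRV26} are randomly labeled cycles of dense gadgets, and their no-instances contain many short cycles whose common length is drawn from logarithmically many scales. The analysis couples both input distributions with an idealized process and bounds the probabilities of three bad events. We keep two of their ideas: hiding each link between gadgets among $\Theta(d^2)$ list entries, and treating lightly and heavily queried parts of the graph separately.

Our other tools are also known. Degree-preserving edge switches are common in query lower bounds; see, for example, \cite{ER18} and~\cite[Section~5]{PPRV26}. Minaud and Seurin~\cite{MS15} showed, in their study of cascade encryption, that a random permutation is hard to distinguish from a random cyclic permutation. Lemma~\ref{lem:count} is a version of that statement, and we prove it by comparing probabilities of transcripts, as in Patarin's H-coefficient technique~\cite{Pat08} (see also~\cite{Nan15}). We count cycles with the Chinese restaurant process of Dubins and Pitman (see~\cite[Section~3.1]{Pit06}). Our contribution is the observation that these facts about permutations account for the logarithmic factor, together with a construction that transfers them to graphs.

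\subsection{Technical overview}

Suppose that an algorithm has seen $h<M$ values of a permutation of $M$ elements, and that they close no cycle. Then $(M-h)!$ permutations agree with what it has seen, and $(M-h-1)!$ of them are cyclic. So the probabilities of this view under a uniform permutation and under a uniform cyclic permutation have ratio exactly $1-h/M$. To tell the two apart, the algorithm needs $\Omega(M)$ values. On the other hand, a uniform permutation typically has $\Omega(\log M)$ cycles, which puts it at relative distance $\eps=\Omega(\frac{\log M}{M})$ from being connected. Solving for $M$ gives the bound $\frac1\eps\log\frac1\eps$.

For average degree $d$, we replace each element with a complete bipartite graph, and each arc of the permutation with a switch of two random edges. Learning an arc now costs $\Omega(d^2)$ queries, while the distance drops by a factor of $\Theta(d^2)$. To reach $n$ vertices, we attach many identical copies of this graph to a fixed connected graph.

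The algorithm may know all vertex labels, and the count above is exact even when explored paths run into each other. For these reasons, we need no idealized process and no bounds on collisions or merges. There is also no random scale to average over.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[t]$ stands for $\{1,\dots,t\}$, and input graphs have no loops or parallel edges. An $m$-edge graph is \emph{$\eps$-far} from connected if making it connected takes at least $\eps m$ edge insertions and deletions. This holds whenever it has at least $\eps m+1$ components.

\begin{definition}[Tester for connectedness]
An \emph{$\eps$-tester} for connectedness is a randomized algorithm that makes degree and neighbor queries, accepts each connected graph with probability at least $\frac23$, and rejects each graph that is $\eps$-far from connected with probability at least $\frac23$.
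\end{definition}

We identify a permutation $\pi$ of $[M]$ with its set of $M$ \emph{arcs} $(x,\pi(x))$. It is \emph{cyclic} if it has only one cycle. There are $(M-1)!$ cyclic permutations of $[M]$.

\begin{fact}\label{fact:cycles}
With probability at least $\frac12$, a uniformly random permutation of $[2^\ell]$ has at least $1+\ell/2$ cycles.
\end{fact}

\begin{proof}
Build the permutation by inserting $1,2,\dots,2^\ell$ in turn. Element $i$ picks one of $i$ options uniformly and independently: it opens a new cycle, or it is placed right after one of the $i-1$ earlier elements. Each permutation arises from exactly one sequence of choices, so the result is uniform. Element $1$ always opens a cycle. For $j\in[\ell]$, the probability that no element of the interval $(2^{j-1},2^j]$ opens a cycle is $\prod_{2^{j-1}<i\le2^j}\frac{i-1}{i}=\frac12$. Thus the number of intervals in which a cycle is opened is distributed as the number of heads in $\ell$ fair coin tosses. By symmetry, it is at least $\ell/2$ with probability at least $\frac12$.
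\end{proof}

\section{Lower bound for testing connectedness}\label{sec:lb}

This section proves our result. All constants hidden in the asymptotic notation are absolute.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\eps\in\left(0,\frac1{8d^2}\right]$, and $n\ge1/\eps^2$, where $n$ and $m=dn/2$ are integers. Every $\eps$-tester for connectedness of $n$-vertex graphs of average degree $d$ makes $\Omega\left(\frac1\eps\log\frac1{\eps d^2}\right)$ queries. In particular, if $\eps\le\frac1{4d^3}$, then it makes $\Omega\left(\frac1\eps\log\frac1{\eps d}\right)$ queries. For integer $d$, both bounds hold even if the input is promised to be $d$-regular.
\end{theorem}

\begin{proof}
Let $z=\frac1{4\eps d^2}\ge2$. Let $\ell$ be the largest positive integer with $2^\ell\le z\ell$ (the value $1$ qualifies), and let $M=2^\ell$. Then
\begin{equation}\label{eq:M}
\tfrac12\,z\log z\;\le\;M\;\le\;2z^2 .
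\end{equation}
For the first inequality, maximality gives $2M=2^{\ell+1}>z(\ell+1)$, which also shows that $\ell+1>\log z$. For the second, $\ell^2\le2M$ gives $M^2\le z^2\ell^2\le2z^2M$. We also set
\[
r=\floor{d},\qquad s=\floor{d/2},\qquad w=s^2\ge\frac{d^2}{16},\qquad t=\ceil{\frac{\eps dn}{\ell}} .
\]

\paragraph{Graph primitives.}
All our instances are obtained by rewiring one graph $G_0$, whose vertex labels and list orders are fixed.

\begin{definition}[Graph $G_0$]
The graph $G_0$ has $n$ vertices and $m$ edges. It is the disjoint union of \emph{blocks} $H_{j,x}$, one for each \emph{row} $j\in[t]$ and each $x\in[M]$, and a \emph{core}. Each block is a copy of the complete bipartite graph $K_{r,r}$. The core is a connected graph holding the remaining $n'$ vertices and $m'$ edges.
\end{definition}

We check that the core exists. By $M\le z\ell$ and~\eqref{eq:M}, the number of vertices in the blocks is
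\begin{equation}\label{eq:size}
2rMt\;\le\;2dM\left(\frac{\eps dn}{\ell}+1\right)\;\le\;2\eps d^2zn+4dz^2\;\le\;\frac n2+\frac{n}{4d^3}\;\le\;\frac{2n}3 .
\end{equation}
So $n'\ge n/3\ge3d+1$. As the blocks have degree $r\le d$, we get $n'\le\frac{dn'}2\le m'\le m\le\frac{3dn'}2\le\binom{n'}2$. Hence the core can be an $n'$-cycle with $m'-n'$ chords. If $d$ is an integer, then $m'=dn'/2$, and we make $G_0$ regular: take the core on $\mathbb{Z}_{n'}$ and join $i$ to $i\pm1,\dots,i\pm s$, and also to $i+n'/2$ if $d$ is odd.\footnote{Palit et al.\ also phrase their bound for graphs with degree bound $D$ and average degree $d=D/2+1$. For even $D$, our regular instances meet this bound. For odd $D$, we have $r=d-\frac12$, and keeping the factor $r/d$ in~\eqref{eq:size} gives $n'\ge n/2$. The core then has average degree at most $r+1$, and its chords can be chosen so that all degrees are at most $r+1\le D$.}

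\begin{definition}[Inlets and outlets]
In each block $H_{j,x}$, fix two vertex-disjoint copies of $K_{s,s}$. Their edge sets are the \emph{inlet} $I_{j,x}$ and the \emph{outlet} $O_{j,x}$, and each of their edges is written with its left endpoint first. There is one exception: the outlets $O_{1,1},\dots,O_{t,1}$ are instead disjoint sets of $w$ edges of the core, with endpoints in any fixed order. In each inlet and outlet, we number the edges from $1$ to $w$.
\end{definition}

The core has enough edges for this, since~\eqref{eq:size} gives $t\le n'/r$, and so $tw\le rn'/4\le m'$.

To \emph{switch} two edges $(u,v)$ and $(u',v')$ is to replace them with $\{u,u'\}$ and $\{v,v'\}$. The four list entries of the old edges are overwritten in place. All other entries, and all degrees, stay the same.

\begin{definition}[Graph $G(\pi,a,b)$]
Let $\pi$ be a permutation of $[M]$, and let $a,b\in[w]^M$. To obtain $G(\pi,a,b)$ from $G_0$, for every arc $(x,y)$ of $\pi$ and every row $j$, switch edge number $a_x$ of $O_{j,x}$ with edge number $b_y$ of $I_{j,y}$ (see Figure~\ref{fig:row}).
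\end{definition}

No edge is switched twice, so the switches can be made in any order. The result is a simple graph. Indeed, each new edge has exactly one endpoint in an inlet, and each inlet vertex gets at most one new edge, so the new edges are distinct and are not loops. None of them is an edge of $G_0$, since each joins two components of $G_0$ or two vertices on the same side of a block.

\begin{figure}[h]
\centering
\begin{tikzpicture}[
  blk/.style={draw,rounded corners,minimum width=1.1cm,minimum height=0.8cm},
  sw/.style={double,double distance=2pt,draw=blue!80!black,thick}]
\node[draw,circle,fill=black!10,minimum size=1.4cm] (c) at (0,0) {core};
\node[blk] (b2) at (2.2,0) {$H_{j,2}$};
\node[blk] (b3) at (4.2,0) {$H_{j,3}$};
\node[blk] (b1) at (6.2,0) {$H_{j,1}$};
\node[blk] (b4) at (8.7,0) {$H_{j,4}$};
\node[blk] (b5) at (11,0) {$H_{j,5}$};
\draw[sw] (c) -- (b2);
\draw[sw] (b2) -- (b3);
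\draw[sw] (b3) -- (b1);
\draw[sw] (b4) to[bend left=25] (b5);
\draw[sw] (b5) to[bend left=25] (b4);
\end{tikzpicture}
\caption{Part of row $j$ when $\pi$ has the cycles $(1\;2\;3)$ and $(4\;5)$. Each double line is one switch. The cycle through $1$ becomes a chain attached to the core, and every other cycle is cut off.}
\label{fig:row}
\end{figure}

\begin{claim}\label{clm:components}
If $\pi$ is cyclic, then $G(\pi,a,b)$ is connected. If $\pi$ has at least $1+\ell/2$ cycles, then $G(\pi,a,b)$ is $\eps$-far from connected.
\end{claim}

\begin{proof}
Let $\pi$ be cyclic. In each row, make the switches in the order of the cycle, starting from the arc $(1,\pi(1))$. Each step switches an edge $(u,v)$ in the component of the core with an edge of an untouched block. (This includes the last step, because $O_{j,1}$ lies in the core and not in $H_{j,1}$.) Since $r\ge2$, a block stays connected when it loses an edge. So $u$ and $v$ remain connected through the block, and the whole block joins the component of the core. In the end, all blocks have joined it.

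For the second part, fix a row $j$ and a cycle $C$ of $\pi$ that avoids $1$. No edge leaves the union of the blocks $H_{j,x}$ with $x\in C$. Therefore, at least $t\ell/2\ge\eps m$ components are disjoint from the core.
\end{proof}

\paragraph{Hard distributions.}
Both distributions output $G(\pi,a,b)$, where $\pi,a,b$ are independent and $a,b$ are uniform in $[w]^M$. In $\Dyes$, the permutation $\pi$ is uniform among the cyclic permutations of $[M]$. In $\Dno$, it is uniform among all permutations of $[M]$. By Claim~\ref{clm:components} and Fact~\ref{fact:cycles}, a graph from $\Dyes$ is always connected, and a graph from $\Dno$ is $\eps$-far from connected with probability at least $\frac12$.

\paragraph{Views of the algorithm.}
Let $\calA$ be a deterministic algorithm that makes at most $q$ queries, and run it on $G(\pi,a,b)$. A neighbor query \emph{probes} the arc $(x,y)$ of $\pi$ if the requested position holds, in $G_0$, an edge of $O_{j,x}$ or $I_{j,y}$ for some $j$. The probe \emph{exposes} the arc if that edge is a switched one. A query probes at most one arc. Let $h$ be the number of arcs exposed during the run.

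We show that $\calA$ must expose many arcs to distinguish $\Dyes$ from $\Dno$, and then that exposing many arcs takes many queries.

\begin{lemma}\label{lem:count}
$\displaystyle\Pr_{\Dno}[\calA\text{ accepts}]\;\ge\;\Pr_{\Dyes}[\calA\text{ accepts}]-\frac1M\E_{\Dyes}[h]$.
\end{lemma}

\begin{proof}
It is enough to prove the inequality for fixed $a$ and $b$. Let $P(\pi)$ be the set of arcs exposed on $G(\pi,a,b)$. Which positions are overwritten does not depend on $\pi$, and a query that exposes no arc is answered as in $G_0$. A query that exposes $(x,y)$ exposes the same arc, and gets the same answer, for every permutation containing $(x,y)$. By induction on the queries, every permutation $\sigma\supseteq P(\pi)$ yields the same run as $\pi$, with $P(\sigma)=P(\pi)$. Thus, for each set $P$ that can occur, the event $P(\pi)=P$ equals the event $\pi\supseteq P$, and it determines the output of $\calA$.

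Suppose that $P$ is a proper subset of a cyclic permutation. Then $P$ splits $[M]$ into $M-|P|$ directed paths, counting isolated elements as paths. Extending $P$ to a permutation amounts to choosing a permutation of these paths, and the former is cyclic exactly when the latter is. Hence
\[
\Pr_{\Dno}[\pi\supseteq P]=\frac{(M-|P|)!}{M!}
=\left(1-\frac{|P|}M\right)\frac{(M-|P|-1)!}{(M-1)!}
=\left(1-\frac{|P|}M\right)\Pr_{\Dyes}[\pi\supseteq P].
\]
For every other $P$, the rightmost expression is zero, so it is still a lower bound on $\Pr_{\Dno}[\pi\supseteq P]$. Summing over the sets $P$ on which $\calA$ accepts proves the lemma.
\end{proof}

\begin{lemma}\label{lem:expose}
For every permutation $\pi$, we have $\displaystyle\E_{a,b}[h]\le\frac M6+\frac{6q}w$.
\end{lemma}

\begin{proof}
At most $6q/w$ arcs are probed more than $w/6$ times. It remains to show that each arc $(x,y)$ is exposed by one of its first $\floor{w/6}$ probes with probability at most $\frac16$.

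Fix all coordinates of $a$ and $b$ except $a_x$ and $b_y$. Let $G'$ be the graph obtained from $G_0$ by making the switches of all arcs other than $(x,y)$. The run of $\calA$ on $G'$ does not depend on $a_x$ or $b_y$. So each probe of $(x,y)$ in this run requests a fixed position, and this position is overwritten in $G(\pi,a,b)$ with probability $1/w$. The run on $G(\pi,a,b)$ makes the same queries as the run on $G'$, up to and including the first one that exposes $(x,y)$. A union bound over the first $\floor{w/6}$ probes of $(x,y)$ in the run on $G'$ finishes the proof.
\end{proof}

\paragraph{Completing the proof.}
Given an $\eps$-tester, reduce its error probability to $\frac19$ by taking the majority of a constant number of runs. Let $q$ be the query complexity of the new tester. It accepts a graph from $\Dyes$ with probability at least $\frac89$, and a graph from $\Dno$ with probability at most $1-\frac12\cdot\frac89=\frac59$. We apply Lemmas~\ref{lem:count} and~\ref{lem:expose} to each setting of its coins and average, obtaining
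\[
\frac59\;\ge\;\frac89-\frac16-\frac{6q}{wM}.
\]
Together with~\eqref{eq:M}, this gives
\[
q\;\ge\;\frac{wM}{36}\;\ge\;\frac{d^2}{16}\cdot\frac{z\log z}{72}\;=\;\Omega\left(\frac{\log z}{\eps}\right).
\]
The first bound of the theorem follows because $\frac1{\eps d^2}=4z\le z^3$. If $\eps\le\frac1{4d^3}$, then $z\ge d$, so $\frac1{\eps d}=4dz\le z^4$, and the second bound follows. Finally, all our instances have the same degrees as $G_0$, which is $d$-regular when $d$ is an integer.
\end{proof}

\end{document}
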